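# Equation-of-state-independent constraints on scalar-tensor theories from neutron star–black hole gravitational wave events

Claude

*Autonomous unpublished manuscript*

## Abstract

Gravitational waves (GWs) from a neutron star–black hole (NSBH) binary limit the scalar charge $\alpha_A$ of the neutron star. To turn this into a limit on the coupling $\alpha_0$ of the theory, previous analyses have chosen an equation of state (EoS) or assumed a value of the sensitivity $s$. We remove this choice. We prove that, along a stable sequence of relativistic stars with any causal EoS, $s<9/16$ and the quantity $s^3(3-4s)/[(1-s)(3+4s)^3M^2]$ never decreases with the mass $M$. A heavy star therefore bounds the charge of every lighter star from below.

For a $1.4M_\odot$ star, the mass of PSR J0740+6620 alone gives $\alpha_A/\alpha_0>0.39$. Adding its radius, together with a 15 km ceiling on the radii of lighter stars, gives $\alpha_A/\alpha_0>0.55$. The published dipole posterior of GW230529, used at the median neutron star mass, then yields $\omega_{\rm BD}\gtrsim64$ and $\omega_{\rm BD}\gtrsim129$ respectively at 90% credibility. The second value ranges from 89 to 153 across waveform models. To our knowledge these are the first GW constraints on Brans-Dicke theory that do not depend on an EoS model. They extend to concave coupling functions, but remain far weaker than solar system and pulsar limits.

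## 1. Introduction

General relativity (GR) has passed every test made so far, and scalar-tensor theories are the standard alternatives against which it is compared. In these theories a neutron star carries a scalar charge and a black hole does not (Hawking 1972). An NSBH binary therefore emits dipole radiation, which changes the GW phase (Will 1994).

Niu et al. (2021) used this effect to test Brans-Dicke theory (BD), the scalarization model of Damour and Esposito-Farèse (DEF), and screened modified gravity (SMG). With GW200115, GW190426_152155 and four tabulated EoS, they found $\omega_{\rm BD}\gtrsim40$, $\beta_0\gtrsim-4.0$ and $\phi_{\rm VEV}/M_{\rm Pl}\lesssim1.8\times10^{-2}$.

The BD limit has since been raised. Takeda et al. (2024) included the breathing mode and obtained $\omega_{\rm BD}\gtrsim81$ for the SLy EoS. Tan & Wang (2024) obtained $111$ with $s=0.2$, and a later analysis that adds GW230529 reached $124$ (arXiv:2505.15448). The last two values require the $2.6M_\odot$ object in GW190814 to be a neutron star. Tight limits on dipole radiation from GW230529 itself are given by Sänger et al. (2026) and Santos et al. (2025).

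All of these limits on $\omega_{\rm BD}$ rely on a model of the star. In BD the charge is $\alpha_0(1-2s)$, so a star with $s=1/2$ would emit no dipole radiation next to a black hole. The source of the charge, $\rho-3p$, can change sign in dense matter (Podkowka et al. 2018), and a few tabulated EoS cannot show that a large cancellation is impossible. Approximately universal relations for the charge are known (Yagi & Stepniczka 2021; Kumaran & Lopes 2026). They come from special density profiles or from fits, and are not bounds.

In this work we prove a lower bound on the charge that holds for every causal EoS, including those with first-order phase transitions. Causality has long been used to bound masses and radii (Rhoades & Ruffini 1974; Koranda et al. 1997). We combine it with the energy criterion for radial stability (Harrison et al. 1965) to control how fast $s$ grows along a stellar sequence.

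Section 2 states the theorem and relates it to the three theories. Section 3 describes the published measurements that we use, Section 4 gives the constraints, and Section 5 summarizes them. The proofs are in Appendices A and B. We set $G=c=1$.

## 2. Scalar-Tensor Theories

We use the Einstein-frame action

$$
S=\frac1{16\pi}\int d^4x\sqrt{-g}\,\bigl[\mathcal R-2(\partial\varphi)^2\bigr]+S_m\bigl[\psi_m,A^2(\varphi)g_{\mu\nu}\bigr]. \tag{1}
$$

The coupling is $\alpha(\varphi)=d\ln A/d\varphi$, with asymptotic value $\alpha_0$. Far from a star of mass $M$, the field is $\varphi\simeq\varphi_0-\alpha_AM/r$. For an NSBH binary the $-1$PN phase coefficient is (Will 1994; Niu et al. 2021)

$$
\varphi_{-2}=-\frac5{168}\,\alpha_A^2 . \tag{2}
$$

We work to leading order in the scalar field, as Equation (2) does. The stars are then static spherical solutions of GR.

Let $\rho$ be the energy density, $p$ the pressure, $N=\sqrt{-g_{tt}}$ the lapse and $dV$ the proper volume element. A star of radius $R$ has surface redshift $z$ and sensitivity $s$ given by

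$$
1+z=\Bigl(1-\frac{2M}R\Bigr)^{-1/2},\qquad s=\frac3M\int pN\,dV . \tag{3}
$$

We denote its baryon mass by $M_b$ and write $B=M_b/M$. We make two assumptions.

**Causality.** The EoS $p(\rho)$ is continuous and nondecreasing, with $p(0)=0$ and slope at most 1. Intervals of constant pressure are allowed, so phase transitions and self-bound matter are included.

**Stability.** A *stable sequence* is a family of stars with one EoS, labelled by $M$ in an open interval, with two properties:

- $M_b(M)$ is continuous.
- Each member has a neighbourhood of momentarily static spherical configurations in which none has more baryon mass than the member of the same gravitational mass.

The second property is the energy criterion for radial stability (Harrison et al. 1965), so an ordinary stable branch is a stable sequence. If there are twin stars, one takes the most tightly bound star at each mass, provided that the resulting $M_b(M)$ is continuous. The less bound twins are not covered.

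Define

$$
\Psi(s)=\frac{s^3(3-4s)}{(1-s)(3+4s)^3},\qquad E(s)=\frac{\sqrt{9-16s^2}}{1-s}. \tag{4}
$$

Both functions increase on $0<s<9/16$, and $\Psi(9/16)=(9/196)^2$.

**Theorem.** *Along any stable sequence with a causal EoS, the following hold.*

*(i) The sensitivity satisfies $s<9/16$. The quantities $s$, $B$ and $z$ increase strictly with $M$, and $M_b$ is the integral of $dM_b/dM=1+z$.*

*(ii) The ratio $\Psi(s)/M^2$ is nondecreasing in $M$.*

*(iii) Let $M<M_*$ and $0<\sigma\le s(M)$. The equation $\Psi(\sigma_*)=(M_*/M)^2\,\Psi(\sigma)$ has a root $\sigma_*\in(0,s(M_*)]$, and*

$$
1+z(M_*)\;\ge\;B(M)\,\frac{E(\sigma_*)}{E(\sigma)\,(1-2\sigma_*/3)} . \tag{5}
$$

The proof is in Appendix B. Let $M_{\max}$ be the upper end of the sequence. Parts (i) and (ii) give

$$
\Psi\bigl(s(M)\bigr)\le\Bigl(\frac9{196}\,\frac M{M_{\max}}\Bigr)^2 . \tag{6}
$$

Since $\Psi(1/2)=1/500$, every star with $M<0.973M_{\max}$ has $s<1/2$. No causal EoS can make such a star neutral.

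In the weak-field limit, part (ii) says that $s$ grows at least as fast as $M^{2/3}$. Uniform stars attain this rate, so the exponent is optimal. We do not claim that the constant $9/16$ is optimal.

### 2.1. Brans-Dicke Theory

In BD the coupling is constant, with $\alpha_0^2=1/(3+2\omega_{\rm BD})$. The charge is $\alpha_A=\alpha_0(1-2s)$ (Eardley 1975; Appendix A). If $s<\sigma<1/2$ and $\alpha_A^2<q$, then

$$
\omega_{\rm BD}>\frac{(1-2\sigma)^2}{2q}-\frac32 . \tag{7}
$$

### 2.2. Theory with Scalarization Phenomena

The DEF model has $\alpha(\varphi)=\beta_0\varphi$ (Damour & Esposito-Farèse 1993). More generally, suppose that $\ln A$ is concave and that $\alpha(\varphi)$ does not vanish along the solution. Appendix A shows that

$$
\frac{\alpha_A}{\alpha_0}=1-2s-\frac1{4\pi M}\int N\,\frac{d\alpha}{d\varphi}\,\frac{|D\varphi|^2}{\alpha^2}\,dV\;\ge\;1-2s , \tag{8}
$$

where $D$ is the spatial gradient. The BD limit on $|\alpha_0|$ therefore holds for all such theories while the scalar field remains a perturbation. For DEF this covers negative $\beta_0$ above the scalarization threshold, which lies near $-4.35$ (Harada 1997).

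### 2.3. Screened Modified Gravity

In SMG a potential holds the field close to zero inside the star, while the field is light outside (Zhang et al. 2017). The canonically normalized field is $\phi=\sqrt2\,M_{\rm Pl}\,\varphi$, with $M_{\rm Pl}=(8\pi)^{-1/2}$.

The static massless solution on the Schwarzschild exterior is $\varphi=\varphi_0+\alpha_A\ln N$. If the surface value of $\phi$ is negligible compared with its vacuum value $\phi_{\rm VEV}$, then

$$
\frac{\phi_{\rm VEV}}{M_{\rm Pl}}=\sqrt2\,|\alpha_A|\,\ln(1+z). \tag{9}
$$

By part (i) of the theorem, $z$ is bounded by the redshift of any heavier star.

## 3. Public Data and Method

### 3.1. Public Gravitational Wave Data

GW230529 has component masses $3.6^{+0.8}_{-1.1}M_\odot$ and $1.4^{+0.6}_{-0.2}M_\odot$. We assume that the primary is a black hole and the secondary a slowly rotating neutron star.

We do not analyse strain data. We use Table II of Sänger et al. (2026), which summarizes posteriors for $\varphi_{-2}$ under a flat two-sided prior. For each waveform model it gives the 5% quantile and the probability $Q$ that $\varphi_{-2}<0$.

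Only negative values are physical. On that side we approximate the likelihood by the Gaussian, of mean $\mu$ and width $\Delta$, that reproduces these two numbers. With a prior flat in $|\alpha_A|$, the posterior is

$$
P(|\alpha_A|)\propto\exp\Bigl[-\frac{(5\alpha_A^2/168+\mu)^2}{2\Delta^2}\Bigr]. \tag{10}
$$

At fixed $s$ this is the prior flat in $\alpha_0$. Table 1 lists the 90% limits $q$ on $\alpha_A^2$, which follow from a one-dimensional quadrature. It also lists the limits for a prior flat in $\varphi_{-2}\le0$.

**Table 1.** Dipole limits from GW230529. The 5% quantile, $\mu$ and $\Delta$ are in units of $10^{-5}$, and $q$ is in units of $10^{-3}$.

| Waveform | 5% quantile | $Q$ | $\mu$ | $\Delta$ | $q$, flat in $\alpha_A$ | $q$, flat in $\varphi_{-2}$ |
|---|---|---|---|---|---|---|
| SEOBHM | −3.6 | 0.23 | 2.94 | 3.97 | 1.16 | 1.68 |
| SEOBNSBH | −2.2 | 0.14 | 4.21 | 3.90 | 0.98 | 1.46 |
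| PhenomXPHM | −6.7 | 0.49 | 0.10 | 4.14 | 1.68 | 2.27 |

Our reference is SEOBHM, because Sänger et al. find that unrealistically large tidal deformabilities shift the SEOBNSBH posterior. The independent result of Santos et al. (2025), as quoted by Kumaran & Lopes (2026), corresponds to $\alpha_A^2\lesssim1.4\times10^{-3}$ and agrees with Table 1.

### 3.2. Limits on the Sensitivity

PSR J0740+6620 has mass $2.073\pm0.069M_\odot$ and radius $12.49^{+1.28}_{-0.88}$ km. Radii below 11.15 km are excluded at 95% probability (Salmi et al. 2024), which corresponds to $z<0.49$. We neglect its rotation and adopt $M_*=2.07M_\odot$ and $z(M_*)\le0.50$. We consider two sets of inputs.

**Case (a).** We assume only that the stable sequence reaches $M_*$. Equation (6) then bounds $s$.

**Case (b).** We also use $z(M_*)\le0.50$. In addition, we assume that the sequence extends down to $M_0=0.5M_\odot$, that this lightest star is bound ($M_b\ge M_0$), and that radii between $M_0$ and $M$ do not exceed $R_0=15$ km. This ceiling is generous: Hebeler et al. (2013) find $R\le13.9$ km at $1.4M_\odot$.

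Integrating $dM_b/dM\ge(1-2M/R_0)^{-1/2}$ gives

$$
B(M)\ge B_0\equiv\frac1M\Bigl[M_0+R_0\Bigl(\sqrt{1-2M_0/R_0}-\sqrt{1-2M/R_0}\Bigr)\Bigr]. \tag{11}
$$

If the right side of Equation (5), evaluated with $B_0$, exceeds $1.5$ for some $\sigma$, then $s(M)\ge\sigma$ is impossible. Table 2 gives such a value of $\sigma$ for each mass, with the numbers needed to check it.

**Table 2.** Upper limits on the sensitivity. The entries $\sigma_*$ and $B_0$ are rounded down, which can only lower the last column.

| $M/M_\odot$ | $\sigma$, case (a) | $\sigma$, case (b) | $\sigma_*$ | $B_0$ | Right side of (5) |
|---|---|---|---|---|---|
| 1.2 | 0.261 | 0.192 | 0.325 | 1.056 | 1.504 |
| 1.4 | 0.305 | 0.225 | 0.333 | 1.071 | 1.502 |
| 1.6 | 0.354 | 0.262 | 0.343 | 1.086 | 1.501 |
| 1.8 | 0.411 | 0.305 | 0.356 | 1.101 | 1.501 |
| 2.0 | 0.491 | 0.357 | 0.372 | 1.117 | 1.502 |

At $1.4M_\odot$ the two cases give $1-2s>0.39$ and $1-2s>0.55$. With the median radius of the pulsar, $z(M_*)=0.40$, case (b) would give $1-2s>0.62$. Six realistic EoS give $0.64$–$0.73$ at compactness $0.16$–$0.19$ (Kumaran & Lopes 2026), so the bound is not far below actual values.

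## 4. Results and Conclusions

### 4.1. Brans-Dicke Theory

Equation (7) with $q=1.16\times10^{-3}$ gives Table 3.

**Table 3.** Lower limits on $\omega_{\rm BD}$ at 90% credibility, valid for every causal EoS that satisfies the stated inputs.

| Neutron star mass ($M_\odot$) | 1.2 | 1.4 | 1.6 | 1.8 | 2.0 |
|---|---|---|---|---|---|
| Case (a) | 97 | 64 | 35 | 12 | – |
| Case (b) | 162 | 129 | 96 | 64 | 34 |

At the median mass, case (b) gives

$$
|\alpha_0|\lesssim0.062,\qquad \omega_{\rm BD}\gtrsim129 . \tag{12}
$$

Table 4 compares this with earlier GW results. Even case (a), which uses no radius and no nuclear physics, exceeds the limit of Niu et al.

**Table 4.** GW constraints on BD.

| Work | Lower limit on $\omega_{\rm BD}$ | Stellar input | Requires GW190814 to be an NSBH |
|---|---|---|---|
| Niu et al. (2021) | 40 | four EoS | no |
| Takeda et al. (2024) | 81 | SLy | no |
| Tan & Wang (2024) | 111 | $s=0.2$ | yes |
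| arXiv:2505.15448 | 124 | assumed stellar model | yes |
| This work, case (b) | 129 | any causal EoS | no |

The theorem is rigorous under its assumptions, but the numbers are approximate and have three limitations.

1. **Waveform and prior.** SEOBNSBH and PhenomXPHM give 153 and 89 in place of 129. With a prior flat in $\varphi_{-2}$, as used by Tan & Wang, the three models of Table 1 give 89, 102 and 65. The numerical lead over the results that use GW190814 is therefore not significant.
2. **Mass.** Each entry of Table 3 fixes the neutron star mass and uses the marginal dipole posterior. Correlations between the two are neglected. Removing this approximation requires the joint posterior samples.
3. **Origin of the gain.** The tight dipole limit is due to Sänger et al., and a particular EoS would convert it into a larger $\omega_{\rm BD}$. What is new is that no causal EoS consistent with our inputs can weaken the conversion below Table 3.

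The Cassini limit $\omega_{\rm BD}\gtrsim4\times10^4$ (Bertotti et al. 2003) and the triple-system limit $\omega_{\rm BD}\gtrsim1.4\times10^5$ (Voisin et al. 2020) remain far stronger.

### 4.2. Theory with Scalarization Phenomena

By Equation (8), the limit $|\alpha_0|\lesssim0.062$ holds for every negative $\beta_0$ above the scalarization threshold. It also holds for any other concave $\ln A$ in the perturbative regime.

We do not improve the limit on $\beta_0$, for which binary pulsars are the better probe (Zhao et al. 2022). At $\alpha_0=0$ and above the threshold, the star is uncharged and Equation (2) gives no deviation from GR. The value $\beta_0\gtrsim-4.0$ of Niu et al. is thus a quantile of a nearly flat posterior, and the data do not disfavour the range between it and the threshold.

### 4.3. Screened Modified Gravity

The theorem gives $z<0.50$ for every star lighter than $M_*$. Using the SEOBHM limit with a prior flat in $\varphi_{-2}$, Equation (9) yields

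$$
\phi_{\rm VEV}/M_{\rm Pl}\lesssim2.4\times10^{-2}. \tag{13}
$$

This holds for any causal EoS and any neutron star mass up to $M_*$.

Niu et al. use a star of $1.4M_\odot$ and 10 km, with $M/R$ in place of $\sqrt2\ln(1+z)$. Inserting their dipole limit and their star in Equation (9) gives $3.2\times10^{-2}$. Equation (13) improves on that value, but not on the model-dependent limits that use GW190814.

## 5. Summary

We have proved that stability and causality force the sensitivity of a neutron star to grow with its mass at a definite minimum rate, and keep it below $9/16$. It follows that every star lighter than $0.973M_{\max}$ carries a nonzero BD charge. Equations (5) and (6) bound this charge from below using measurements of one heavy pulsar.

For a $1.4M_\odot$ star in GW230529 we obtain $\omega_{\rm BD}\gtrsim129$ without selecting an EoS. The bounds on the charge do not depend on the GW data. They apply unchanged to future NSBH events and tighten as heavier pulsars or better radii are measured.

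## Appendix A. Equations and Identities for Neutron Star Structure

In this appendix a prime denotes $d/dr$. The structure equations are

$$
m'=4\pi r^2\rho,\qquad \frac{N'}N=\frac{m+4\pi r^3p}{r(r-2m)},\qquad p'=-(\rho+p)\frac{N'}N .
$$

The rest-mass density $n$ satisfies $d\ln n=d\rho/(\rho+p)$ and is normalized by $(\rho+p)/n=1$ at the surface. Then $dM_b=n\,dV$. Define

$$
y=\frac m{r-2m},\qquad v=\frac p{\rho+p},\qquad F=\frac N{\sqrt{1-2m/r}} .
$$

The function $y$ is bounded and nonnegative, and causality gives $0\le v\le1/2$. Also $N\,dV=4\pi r^2F\,dr$ and $F(R)=1$. The structure equations imply

$$
\frac{F'}F=\frac{4\pi r^2(\rho+p)}{r-2m},\qquad (pF)'=-\frac{(\rho+p)Fy}r . \tag{A1}
$$

Hence $[(m+4\pi r^3p)F]'=4\pi r^2(\rho+3p)F$. Integration gives Tolman's formula $M=\int(\rho+3p)N\,dV$, and Equation (3) then gives

$$
\int(\rho-3p)N\,dV=M(1-2s). \tag{A2}
$$

**The scalar charge.** The static field equation is $D_i(ND^i\varphi)=4\pi\alpha(\varphi)(\rho-3p)N$. Divide it by $\alpha(\varphi)$ and integrate by parts over all space. The boundary term is $4\pi M\alpha_A/\alpha_0$, and (A2) gives Equation (8). For constant $\alpha$ this reduces to $\alpha_A=\alpha_0(1-2s)$.

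**The baryon mass.** The combination $(\rho+p)N/n$ is constant in the star, and at the surface it equals $1/(1+z)$. Therefore

$$
dM_b=(1+z)(\rho+p)N\,dV,\qquad B=(1+z)\bigl(1-\tfrac23s\bigr). \tag{A3}
$$

This is equivalent to the classical scaling formula for the sensitivity (Eardley 1975; Will & Zaglauer 1989).

Let $\langle\cdot\rangle$ denote the average with weight $dM_b/M_b$, and define

$$
\zeta=\frac{3s}{3-2s}>0 .
$$

Equations (3) and (A3) give $\langle v\rangle=\zeta/3$ and $1+z=B(1+2\zeta/3)$.

**A virial identity.** For a bounded function $f(r)$, let $\bar f(r)=3r^{-3}\int_0^rf(x)\,x^2dx$. Multiply the second equation of (A1) by $4\pi r^3\bar f$ and integrate by parts. The boundary terms vanish, and (A3) gives

$$
\langle y\bar f\rangle=3\langle vf\rangle . \tag{A4}
$$

Taking $f=1$ shows that $\langle y\rangle=\zeta$.

## Appendix B. Proof of the Theorem

Write $\tau=\frac23\ln M$ and $b(\tau)=\ln B$. We deform one star into trial configurations of nearby mass. Stability then bounds $b$ from below to second order, and we integrate the resulting inequality.

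### B.1. Trial configurations

Fix a member of the sequence and a bounded function $f(r)$. For small $h$ of either sign, define a configuration by

$$
\hat m=e^{3h/2}m,\qquad \hat r=e^{h/2}(1-h\bar f)^{1/3}\,r .
$$

Its mass corresponds to $\tau+h$. Since $\hat r^2d\hat r=e^{3h/2}(1-hf)r^2dr$, its density is $\hat\rho=\rho/(1-hf)$.

Any momentarily static spherical configuration has $dM_b=(n/\rho)(1-2m/r)^{-1/2}dm$. With $\hat n=n(\hat\rho)$, it follows that

$$
\frac{\hat B}B=\Bigl\langle\frac{\hat n/\hat\rho}{n/\rho}\,\Bigl[1-2y\bigl(e^h(1-h\bar f)^{-1/3}-1\bigr)\Bigr]^{-1/2}\Bigr\rangle . \tag{B1}
$$

Causality makes $n^2$ a convex function of $\rho$. Indeed, $d(n^2)/d\rho=2n^2/(\rho+p)$, and this has logarithmic derivative $(1-dp/d\rho)/(\rho+p)\ge0$. Thus $\hat n^2\ge n^2[1+2(\hat\rho-\rho)/(\rho+p)]$, which gives

$$
\frac{\hat n/\hat\rho}{n/\rho}\ge\sqrt{1-2hvf-h^2(1-2v)f^2}=1-hvf-\tfrac12h^2(1-v)^2f^2+O(h^3).
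$$

Put $a=1+\bar f/3$. The second factor in (B1) equals

$$
1+hya+\tfrac12h^2\bigl[y(a^2+\bar f^2/3)+3y^2a^2\bigr]+O(h^3).
$$

The remainders are uniform in $r$, because $y$, $v$ and $f$ are bounded. By (A4), the first-order term of the averaged product is $\langle ya-vf\rangle=\zeta$.

Stability gives $b(\tau+h)\ge\ln\hat B$ for small $h$. Therefore

$$
b(\tau+h)\ge b(\tau)+\zeta h+\tfrac12(K-\zeta^2)h^2+O(h^3), \tag{B2}
$$

where, after completing a square,

$$
K=\Bigl\langle y\bigl(a^2+\tfrac13\bar f^2\bigr)+3\bigl(ya-\tfrac13vf\bigr)^2-W(v)f^2\Bigr\rangle,\qquad W(v)=(1-v)^2+\tfrac13v^2 .
$$

### B.2. Choice of the deformation

The function $v^2/W(v)$ is convex on $[0,1/2]$. To see this, set $w=v/(1-v)\in[0,1]$. The derivative with respect to $v$ is $2w(1+w)^2/(1+w^2/3)^2$. This increases with $w$, since its logarithmic derivative is

$$
\frac1w+\frac2{1+w}-\frac{4w}{3+w^2}\ge1+1-1>0 .
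$$

For any real $k$, choose the bounded function

$$
f=\frac{k\zeta}{3\langle v^2/W\rangle}\,\frac v{W(v)} .
$$

Then $\langle vf\rangle=k\zeta/3$, and (A4) gives $\langle y\bar f\rangle=k\zeta$. Jensen's inequality with $\langle v\rangle=\zeta/3$ yields

$$
\langle Wf^2\rangle=\frac{k^2(\zeta/3)^2}{\langle v^2/W\rangle}\le k^2\,W(\zeta/3).
$$

The Cauchy–Schwarz inequality yields

$$
\langle ya^2\rangle\ge\zeta\bigl(1+\tfrac k3\bigr)^2,\qquad \langle y\bar f^2\rangle\ge\zeta k^2,\qquad \bigl\langle(ya-\tfrac13vf)^2\bigr\rangle\ge\zeta^2\bigl(1+\tfrac{2k}9\bigr)^2 .
$$

Combining these four bounds, and writing $\Gamma=\zeta(1+2\zeta)$, we obtain

$$
K-\zeta^2\ge\Gamma+\tfrac23\Gamma k-\bigl(1-\tfrac{10}9\zeta\bigr)k^2 . \tag{B3}
$$

The right side depends on the star only through $\zeta$. If $\zeta\ge9/10$, it is unbounded above as a function of $k$. If $\zeta<9/10$, its maximum is

$$
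g(\zeta)=\Gamma+\frac{\Gamma^2}{9-10\zeta}=\frac{\zeta(1+2\zeta)(3-\zeta)(3-2\zeta)}{9-10\zeta}. \tag{B4}
$$

### B.3. Integration along the sequence

We do not assume that the sequence is smooth. Taking $k=0$ in (B2) and (B3) shows that $b(\tau+h)+b(\tau-h)>2b(\tau)$ at every $\tau$, for all small $h\ne0$. So $b$ minus a linear function has no interior local maximum. Since $b$ is continuous, it is convex.

By (B2), $\zeta(\tau)$ is a subgradient of $b$ at $\tau$. Hence $\zeta$ is nondecreasing, it is differentiable almost everywhere, and $b$ is its integral. At a point of differentiability,

$$
b(\tau+h)=b(\tau)+\zeta h+\tfrac12\frac{d\zeta}{d\tau}h^2+o(h^2).
$$

Comparison with (B2) shows that $d\zeta/d\tau$ is at least the right side of (B3) for every $k$. Thus, almost everywhere,

$$
\zeta<\frac9{10},\qquad \frac{d\zeta}{d\tau}\ge g(\zeta)>0 . \tag{B5}
$$

**Part (i).** By monotonicity, $\zeta<9/10$ holds everywhere on the open interval. This is equivalent to $s<9/16$. Equation (B5) makes $\zeta$ strictly increasing, and hence also $s$. The ratio $B$ increases strictly because $db/d\tau=\zeta>0$, and so does $1+z=B(1+2\zeta/3)$. Finally, $M_b=Me^b$ is locally absolutely continuous, with $dM_b/dM=B(1+2\zeta/3)=1+z$ almost everywhere.

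**Part (ii).** In terms of $\zeta$, the functions in Equation (4) are

$$
9\Psi=\frac{\zeta^3(3-2\zeta)}{(1+2\zeta)^3(3-\zeta)},\qquad \frac{E}{3\sqrt3}=\frac{\sqrt{(1+2\zeta)(3-2\zeta)}}{3-\zeta}.
$$

Direct differentiation gives

$$
\frac{d\ln\Psi}{d\zeta}=\frac3{g(\zeta)},\qquad \frac{d\ln E}{d\zeta}=\frac\zeta{g(\zeta)} . \tag{B6}
$$

So $\ln\Psi$ is a nondecreasing function of $\tau$, with derivative at least 3 almost everywhere. The increment of a nondecreasing function is at least the integral of its derivative. Since $M^2=e^{3\tau}$, the ratio $\Psi/M^2$ is nondecreasing.

**Part (iii).** For $M'\in[M,M_*]$, define $\tilde s(M')\in(0,9/16)$ by $\Psi(\tilde s)=(M'/M)^2\Psi(\sigma)$. By part (ii) this root exists and satisfies $\tilde s\le s(M')$. Its end values are $\sigma$ and $\sigma_*$.

Let $\tilde\zeta=3\tilde s/(3-2\tilde s)$. By (B6) it obeys $d\tilde\zeta/d\tau=g(\tilde\zeta)$. Therefore

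$$
\ln\frac{B(M_*)}{B(M)}=\int\zeta\,d\tau\ge\int\tilde\zeta\,d\tau=\int\frac{\tilde\zeta\,d\tilde\zeta}{g(\tilde\zeta)}=\ln\frac{E(\sigma_*)}{E(\sigma)} .
$$

Equation (A3) and $s(M_*)\ge\sigma_*$ give $1+z(M_*)\ge B(M_*)/(1-2\sigma_*/3)$. Together these two inequalities prove Equation (5). ∎
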